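\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\oS}{\overline S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
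\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Periods and toric covers of moduli of log Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

In \cite{GHKS}, the mirror to a cubic surface with a triangle of lines is written down as a single equation, whose coefficients are functions on a toric variety. The fibres are again cubic surfaces, and the general one occurs. So the moduli space of these pairs is covered by a torus. Mirror symmetry suggests that this is no accident. Our aim is to explain where the torus comes from, in any dimension, without constructing a mirror.

Consider triples $(Y,D,\Theta)$, where $Y$ is a smooth connected complex projective variety of dimension $n$, $D\in|-K_Y|$ is a simple normal crossings (snc) divisor with a $0$-stratum, and $\Theta$ is an ample effective divisor containing no $0$-stratum. For $0<\epsilon\ll1$ the pair $(Y,D+\epsilon\Theta)$ is stable. Let $Q$ be a component of the moduli space of triples, and $\overline Q$ its closure in the KSBA moduli space of stable pairs. Hacking, Keel and Yu conjecture that $Q$ is unirational, and more precisely that \emph{there is a finite surjective morphism from a complete toric variety to $\overline Q$} \cite[Conjectures 1.1 and 1.2]{HKY}.

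For toric pairs this follows from \cite{KSZ} and \cite{Al}. It was proved for certain del Pezzo surfaces in \cite{HKY}, and for all surfaces by Alexeev, Arg\"uz and Bousseau \cite{AAB}. These proofs build the family over the toric variety, in the last two cases by mirror symmetry. In higher dimensions, it is remarked in \cite{KWY} that no moduli or Mori theoretic reason is known for $Q$ even to be uniruled. We give such a reason, and show that the whole conjecture follows from an infinitesimal Torelli theorem in codimension one.

We assume throughout that $D+\Theta$ is snc for the general triple in $Q$. This holds, for instance, if $|\Theta|$ is base point free. Put $U=Y\setminus D$, and let $\Omega$ be the volume form on $U$ with residue $\pm1$ at the $0$-strata. Its \emph{periods} are its integrals over $n$-chains in $U$ with boundary on $\Theta$. Let $M$ be the normalization of $\overline Q$. Call a prime divisor $F\subset M$ \emph{stationary} if through its general point there is an arc, transverse to $F$, along which the derivative of every period tends to zero. Here is our result.

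\begin{theorem}\label{main}
\begin{enumerate}
\item If $M$ has no stationary divisor, then there is a finite surjective morphism from a projective toric variety to $\overline Q$. In particular, $Q$ is unirational.
\item A divisor $F$ is not stationary if some period is unbounded along it. Nor is it stationary if, at its general point, the reduced closure of $Q$ in the KSBA stack has smooth branches.
\item If the pair $(Y,D)$ is rigid, i.e., $H^1(Y,T_Y(-\log D))=0$, there are no stationary divisors.
\end{enumerate}
\end{theorem}

Thus the conjecture holds, in every dimension, unless the moduli stack has a cusp along a divisor on which all periods stay bounded. For rigid pairs it holds unconditionally. We do not assume that $Y$ has a toric model, or even that it is rational.

We should say plainly that we have not been able to exclude such cusps in general, so this is not a complete proof of the conjecture. Remark \ref{severi} shows that the hypothesis in (1) is not a formal consequence of Hodge theory: it fails, and so does unirationality, for a family of non-projective threefolds.

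The idea is as follows. Contraction with $\Omega$ identifies the tangent bundle of $Q$ with the top Hodge bundle of a variation of mixed Hodge structure. It is therefore semipositive, and obeys a vanishing theorem. A cup product argument shows that there is always a large complex structure limit, where the canonical coordinates give a germ of a torus action. The vanishing theorem extends the symmetric functions of its generators to all of $M$, and we integrate them on a finite cover.

Several ingredients have precedents. A Hodge bundle appears as a tangent bundle on the base of a Lagrangian fibration, see \cite{BS}, and in this way on moduli of Fano threefolds through a fixed K3 surface \cite{IM}. The cup product argument is modelled on singularities of normal functions \cite{GG}. The divisor from which we extend is found as one finds a Koll\'ar component \cite{Xu}, and in \S4 we blow down deformations as in \cite{Wa}. That a cusp can hide a failure of Torelli is familiar from the physics of Coulomb branches \cite{AM}.

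\section{Period structures and their good models}

By a \emph{variation} we mean an admissible, graded-polarizable variation of rational mixed Hodge structure which admits a lattice. Let $\oS$ be smooth and projective, $\partial\subset\oS$ an snc divisor, and $\WW$ a variation on the complement with unipotent local monodromy. We write $\overline\WW$ for the canonical extension, with its Hodge filtration by subbundles. It commutes with pull-back and with tensor operations, and morphisms of variations extend to strict morphisms. We use the following standard facts, assuming $F^1\WW=0$ in the first three.

\begin{itemize}
\item[(H1)] The bundle $F^0\overline\WW$ is nef \cite{FF}, \cite{FFS}.
\item[(H2)] If $B$ is a $\QQ$-divisor supported on $\partial$ and $-(K_{\oS}+B)$ is nef and big, then $H^i(\oS,F^0\overline\WW\otimes\cO(\lceil -B\rceil))=0$ for $i>0$. For pure $\WW$ this is the Kawamata--Viehweg form of Saito's vanishing theorem \cite{Su}, \cite{Wu}. In general one filters by weights.
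\item[(H3)] The groups $H^*(\oS\setminus\partial,\WW)$ carry mixed Hodge structures. The Hodge filtration is computed by the logarithmic de Rham complex of $\overline\WW$, and its spectral sequence degenerates. Let $j$ be the inclusion of $\oS\setminus\partial$. The stalk of $Rj_*\WW$ at a point on $r$ components of $\partial$ is the Koszul complex of the $r$ residues on the fibre of $\overline\WW$. Its $q$-th cohomology vanishes for $q>r$ and has weights at most $2q$. See \cite{Sa}.
\item[(H4)] Along a component of $\partial$, the limit mixed Hodge structures form a variation $\WW^{\lim}$ on the punctured normal bundle of its open part. Its canonical extension is pulled back from $\overline\WW$. The logarithm of monodromy is a morphism $N:\WW^{\lim}\to\WW^{\lim}(-1)$, whose cokernel descends to the open part of the component. See \cite{Ka}, \cite{Sa}.
\end{itemize}

\begin{definition}
A \emph{period structure} on a smooth connected quasi-projective variety $S$ of dimension $d$ is an exact sequence of variations
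\[
0\to\VV\to\HH\to\QQ(-1)\to0,\qquad F^1\VV=0,
\]
with the following property. Let $\Omega$ be the unique section of $F^1\HH$ lifting a fixed rational generator of $\QQ(-1)$. Then
\[
\kappa:=\nabla\Omega:T_S\to F^0\VV
\]
is an isomorphism. We allow ourselves to shrink $S$.
\end{definition}

\begin{example}
On a torus $\Lambda\otimes\CC^*$, the logarithms of the characters are the periods of a structure with $\VV=\Lambda_\QQ$. For cubic surfaces with a triangle, $\HH=H^2(U)(1)$ is a structure of this kind, up to a finite group. The characters are the monomials $z^\beta$ of \cite{GHKS} with $\beta$ orthogonal to the components of $D$.
\end{example}

Fix a period structure, and let $M$ be a normal projective variety birational to $S$. A \emph{cover} is a generically finite morphism $\pi:\oS\to M$ from a smooth projective variety, Galois with group $\Gamma$ acting on $\oS$, together with an invariant snc divisor $\partial$. We require that $\oS\setminus\partial$ be \'etale over $S$ and that the local monodromy be unipotent. Any finite set of divisors over $M$ is dominated by components of $\partial$ in some cover. Put
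\[
\cE=F^0\overline\VV,\qquad \lambda=\det\cE .
\]
The map $\kappa$ extends to $T_{\oS}(-\log\partial)\to\cE$, so we regard $\cE^\vee$ as a subsheaf of $\Omega^1_{\oS}(\log\partial)$.

Let $F$ be a prime divisor over $M$, dominated by $\widetilde F\subset\partial$ with ramification index $e$. For a rational $1$-form $\alpha$ on $M$, set
\[
a(F)=\frac1e\ord_{\widetilde F}(\det\kappa)\ge0,\qquad
h_F(\alpha)=\frac1e\ord_{\widetilde F}(\alpha),
\]
where the second order is that of a rational section of $\cE^\vee$. These numbers do not depend on the cover. We say $\alpha$ is \emph{bounded} along $F$ if $h_F(\alpha)\ge0$. We call $F$ \emph{versal} if $a(F)=0$, and \emph{interior} otherwise. Along a versal divisor every logarithmic form is bounded.

\begin{lemma}\label{basis}
Let $t,u_1,\ldots,u_{d-1}$ be coordinates at a general point of $F=\{t=0\}$, and suppose the $du_i$ are bounded along $F$. Then
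\[
du_1,\ \ldots,\ du_{d-1},\ t^{a(F)}\,dt/t
\]
is a basis of $\cE^\vee$ along $\widetilde F$. In particular, $df$ is bounded for every $f$ regular along $F$ if and only if $a(F)\le1$.
\end{lemma}

\begin{proof}
The $du_i$ and $dt/t$ form a basis of $\Omega^1(\log\partial)$ at the generic point of $\widetilde F$. The submodule $\cE^\vee$ contains the $du_i$ and has colength $e\,a(F)$.
\end{proof}

\begin{definition}
$M$ is a \emph{good model} if, for every prime divisor $F\subset M$ and every $f\in\cO_{M,F}$, the form $df$ is bounded along $F$.
\end{definition}

The first three sections are devoted to the following statement.

\begin{theorem}\label{abstract}
A good model of a period structure is the image of a projective toric variety under a finite morphism.
\end{theorem}

We begin with two consequences of semipositivity.

\begin{lemma}\label{antinef}
For each rational $1$-form $\alpha\ne0$ there is a birational model of $M$ with a $\QQ$-Cartier divisor $Z_\alpha$ such that $-Z_\alpha$ is nef and $h_F(\alpha)=\ord_FZ_\alpha$ for all divisors $F$ over $M$.
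\end{lemma}

\begin{proof}
After blowing up a cover equivariantly, $\alpha$ spans a subbundle $\cO(Z)\subset\cE^\vee$. Then $\cO(-Z)$ is a quotient of $\cE$, hence nef. Descend $Z$ to $\oS/\Gamma$.
\end{proof}

By the negativity lemma, we deduce the following. Let $B$ be a $\QQ$-Cartier divisor on an open subset of $M$. If $h_F(\alpha)+\ord_FB\ge0$ for the prime divisors $F$ of this open set, then the same holds for all divisors over it. In particular, \emph{if $f$ is regular on an open subset of a good model, then $df$ is a section of $\cE^\vee$ over its whole preimage in $\oS$.}

\begin{lemma}\label{normal}
Let $F$ be an interior prime divisor on a $\QQ$-factorial good model. Then $F\cdot C\ge0$ for every curve $C\subset F$ through a general point of $F$.
\end{lemma}

\begin{proof}
Put $a=a(F)>0$. Let $f$ be a local equation for a multiple of $F$, and put $\alpha=df/f$. By Lemma \ref{basis}, $h_F(\alpha)=-a$, and $\alpha$ is bounded along the other divisors in the chart. Choose $k$ with $kaF$ Cartier. By the above, $\alpha^k$ is a regular section of $\Sym^k\cE^\vee\otimes\cO(ka\,\pi^*F)$ over the chart.

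Multiplying $f$ by a unit changes $\alpha$ by a bounded form. Since $a>0$, this does not change the restriction of the section to $\widetilde F$. So these restrictions glue to a non-zero map $\Sym^k\cE|_{\widetilde F}\to\cO(ka\,\pi^*F)|_{\widetilde F}$. It remains non-zero on a curve over $C$, and its source is nef.
\end{proof}

Next we bring in the minimal model program. On a good model,
\[
\Delta=\sum_{F\subset M}(1-a(F))F
\]
is an effective boundary. The bundle $\lambda$ descends to a nef $\QQ$-divisor, also written $\lambda$, on sufficiently high birational models. Write $\lambda_M$ for its push-forward to $M$. The relation
\begin{equation}\label{canonical}
K_{\oS}+\partial+\lambda\sim\operatorname{div}(\det\kappa)
\end{equation}
says that $(M,\Delta,\lambda)$ is a generalized log canonical pair in the sense of \cite{BZ}, with $K_M+\Delta+\lambda_M\sim_\QQ0$ and with log discrepancies $a(F)$. Its lc places are the versal divisors.

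We call a good model \emph{dlt} if it is $\QQ$-factorial and this generalized pair is dlt. A dlt modification \cite{BZ}, \cite{HL} extracts only versal divisors, so every good model is dominated by a dlt one with the same interior divisors. On a dlt model, the centres of the versal divisors are exactly the strata of $\lfloor\Delta\rfloor$, and these are normal. Moreover, on a higher model the difference between the pull-back of $\lambda_M$ and $\lambda$ is effective and exceptional, and contains no versal divisor.

\section{The boundary of a good model}

So far nothing tells us that versal divisors exist. They come from the fact that the extension $\HH$ is defined over $\QQ$.

\begin{proposition}\label{cup}
Let $S'\to S$ be an immersion from a smooth connected quasi-projective variety of dimension $m>0$. Let $\oS'$ be a projective snc compactification with boundary $\partial'$ and unipotent local monodromy. Then there is a $0$-stratum of $\oS'$ at which $\kappa:T_{\oS'}(-\log\partial')\to F^0\overline\VV$ is injective.
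\end{proposition}

\begin{proof}
The form $\nabla\Omega$ represents, up to sign, the class $\nu\in H^1(S',\VV_\QQ)$ of the extension of local systems. Put $\WW=\bigwedge^m\VV$. The rational class $\nu^m\in H^m(S',\WW)$ is represented by a non-zero multiple of
\[
\omega=\textstyle\bigwedge^m\kappa\in H^0\big(\oS',\Omega^m(\log\partial')\otimes F^0\overline\WW\big).
\]
As $F^1\WW=0$, the step $F^m$ of the logarithmic de Rham complex is just this sheaf, placed in degree $m$. Since $\omega\neq0$, (H3) shows that $\nu^m$ is a non-zero element of $F^m$. It is rational, so it lies in $F^m\cap\overline{F^m}$, and hence not in $W_{2m-1}$.

Let $P$ be the finite set of $0$-strata and put $K=Rj_*\WW$. Away from $P$, the $q$-th stalk cohomology of $K$ vanishes for $q\ge m$, and otherwise has weights at most $2q\le q+m-1$. So there $K$ has weights at most $m-1$, and $H^m_c(\oS'\setminus P,K)$ has weights at most $2m-1$ \cite[\S\S4.5--4.6]{Sa}. The exact sequence
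\[
H^m_c(\oS'\setminus P,K)\to H^m(S',\WW)\to\bigoplus_{x\in P}H^m(K_x)
\]
now shows that $\nu^m$ has non-zero image at some $x\in P$. In the Koszul complex, this image is represented by a multiple of $\omega(x)$. So $\omega(x)\ne0$.
\end{proof}

Taking $S'$ open in a cover, we find a $0$-stratum at which $\kappa$ is an isomorphism. This is the large complex structure limit mentioned in the introduction.

We will argue by induction on strata, so we need to know that they inherit our structure.

\begin{lemma}\label{strata}
Every stratum of a dlt model is a good model of a period structure. Its generalized pair is the one given by adjunction.
\end{lemma}

\begin{proof}
It suffices to treat a normal versal divisor $F$ on a good model, and then iterate. By (H4), the cokernel of $N$ on $\HH^{\lim}$ is a variation on an open subset of $\widetilde F$. Its inertia invariants descend to an open subset of $F$. Since $N$ is strict, the top Hodge bundle of the corresponding $\VV$ is
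\[
\cE_F=\cE|_{\widetilde F}\,/\,\cO\cdot N\Omega .
\]
Here $N\Omega$ is a multiple of $\kappa(t\partial_t)$, and $\kappa$ is generically an isomorphism along $\widetilde F$. So we obtain a period structure on $F$. Its $\det\kappa$ is the restriction of that of $\oS$, so restricting \eqref{canonical} gives the second claim.

Locally, a regular function on $F$ is the restriction of a regular function $f$ on $M$. The section $df$ of $\cE^\vee$ restricts to a section over $\widetilde F$ which kills $\kappa(t\partial_t)$. This is the section $d(f|_F)$ of $\cE_F^\vee$. So $F$ is good.
\end{proof}

Given a dominant morphism to $Z$ and a divisor $P$ over $Z$, we say that a divisor \emph{lies over $P$} if its valuation restricts to a positive multiple of $\ord_P$.

\begin{lemma}\label{fibration}
Let $M$ be dlt, and let $f:M\to Z$ be a surjective morphism with connected fibres onto a normal projective variety.
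\begin{enumerate}
\item Some stratum $\Sigma$ (possibly $M$ itself) is generically finite and dominant over $Z$.
\item Suppose some versal divisor over $M$ lies over $P$. Then every prime divisor of $M$ lying over $P$ is versal, and so is every divisor over $\Sigma$ lying over $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\dim Z<d$, and let $\oS'$ be a component of a general fibre of $\oS\to Z$. Local coordinates on $Z$ have differentials in $\cE^\vee$. So along $\oS'$, the surjection $T_{\oS}(-\log\partial)\to T_Z$ factors as $\kappa$ followed by a surjection $\cE\to T_Z$. At the $0$-stratum of $\oS'$ given by Proposition \ref{cup}, $\kappa$ is injective on the kernel of the first surjection, so it is an isomorphism. The components of $\partial$ through this point are versal and dominate $Z$. Hence a proper stratum of $M$ dominates $Z$. Connectedness of the fibres was not used, so by Lemma \ref{strata} we may repeat the argument.

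(2) Pass to a model of $Z$ containing $P$, with coordinates $q,v_1,v_2,\ldots$ at a general point of $P=\{q=0\}$. Let $\alpha$ be the pull-back of $dq/q$ or of some $dv_i$. On the general fibre, $Z_\alpha$ is effective and $-Z_\alpha$ is nef, so $Z_\alpha$ is vertical. By Zariski's lemma, over the generic point of $P$ it is a multiple of the whole fibre. The multiple is non-negative, because $\alpha$ is bounded along the given versal divisor. Thus $\alpha$ is a section of $\cE^\vee$ over the generic point of $P$.

If $F\subset M$ lies over $P$, it follows that $dt/t$ is bounded along $F$, so $a(F)=0$ by Lemma \ref{basis}. Restricting to successive strata as in Lemma \ref{strata}, the forms $dq/q$ and $dv_i$ are also bounded along any divisor over $\Sigma$ lying over $P$. They form a basis of the logarithmic forms along it, so it is versal.
\end{proof}

Let $M^0$ denote the complement of the versal divisors of $M$. We now show that it has many functions.

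\begin{proposition}\label{functions}
Let $M$ be dlt. There is a finite-dimensional space $V\subset\cO(M^0)$, containing $1$, such that:
\begin{enumerate}
\item $V$ generates a field of transcendence degree $d$;
\item along every versal divisor over $M$, some element of $V$ has a pole.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. If $d>0$, then $\lfloor\Delta\rfloor\ne0$ by Lemma \ref{fibration}. For small $\delta>0$, the pair $(M,\Delta-\delta\lfloor\Delta\rfloor,\lambda)$ is generalized klt, with log canonical class $-\delta\lfloor\Delta\rfloor$. By \cite[Lemma 4.4]{BZ}, an MMP for it ends with a Mori fibre space $f:M_1\to Z$.

Every model in this MMP is good and $\QQ$-factorial. A contracted divisor is covered by curves on which it is negative, so it is versal by Lemma \ref{normal}. Hence $\cO(M_1^0)=\cO(M^0)$. The union $A$ of the versal divisors of $M_1$ is $f$-ample. It contains the centre of every versal divisor over $M_1$, since the perturbed pair remains generalized klt.

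Take a dlt model over $M_1$, and a stratum $\Sigma$ of it as in Lemma \ref{fibration}. By induction, applied to a dlt model of $\Sigma$, there is a space $V_\Sigma\subset\cO(\Sigma^0)$ as in the statement. Take the characteristic polynomials over $\CC(Z)$ of a basis of $V_\Sigma$, and let $V_Z\subset\CC(Z)$ be the span of their coefficients. It generates a field of transcendence degree $\dim Z$. Some element of $V_Z$ has a pole along a divisor $P$ if and only if some element of $V_\Sigma$ has a pole along a divisor lying over $P$.

We claim that $V_Z\subset\cO(M_1^0)$. Let $F\subset M_1$ be a prime divisor along which $V_Z$ has a pole. Then $F$ is vertical, and since $f$ is a Mori fibre space, $P=f(F)$ is a divisor. Some divisor over $\Sigma$ lying over $P$ is centred on a proper stratum of $\Sigma$. That stratum has dimension less than $\dim Z$, so its image is $P$. Hence a versal divisor over $M_1$ lies over $P$, and $F$ is versal by Lemma \ref{fibration}. This proves the claim.

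A versal divisor which does not dominate $Z$ lies over some $P$. By Lemma \ref{fibration}, the divisors over $\Sigma$ lying over $P$ are versal. So $V_Z$ has a pole along $P$, and (2) holds for these divisors.

Finally, take a basis of sections of a very ample multiple of $A$ on the generic fibre of $f$. These are rational functions generating $\CC(M)$ over $\CC(Z)$. Each versal divisor dominating $Z$ is centred in $A$, so one of them has a pole along it. They may also have poles along finitely many vertical interior divisors. The image $P$ of such a divisor is not dense in $\operatorname{Spec}\CC[V_Z]$, so a non-zero element of $\CC[V_Z]$ vanishes on $P$. Multiplying by such elements removes these poles. Let $V$ be spanned by $V_Z$ and the resulting functions.
\end{proof}

\begin{proposition}\label{fano}
A dlt model is of Fano type.
\end{proposition}

\begin{proof}
Take a log resolution of $(M,\Delta)$ and of the base ideal of $V$, on which $\lambda$ is defined. A general $f\in V$ has $\operatorname{div}f=H-A$ there. Here $H$ is a general member of a free and big linear system, and $A$ is effective and contains every versal divisor on the resolution. On $M$, the poles of $f$ lie in $\lfloor\Delta\rfloor$. So for small $\delta>0$, the pair $(M,\Delta+\delta\operatorname{div}f,\lambda)$ is a generalized klt Calabi--Yau pair with effective and big boundary. This implies that $M$ is of Fano type.
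\end{proof}

\section{Vector fields and the construction of the toric cover}

Call a period structure \emph{flat} if $\lambda$ is numerically trivial on a cover. We deal with this case first.

\begin{lemma}\label{flat}
Suppose the period structure is flat. Then $\Gr^W_0\VV$ is a local system with finite monodromy group $G\subset\operatorname{GL}(\Lambda)$, for a lattice $\Lambda$, and $\cE$ is the canonical extension of this local system. The $G$-cover of $S$ has an \'etale map $q$ to the torus $\Lambda\otimes\CC^*$. Under $\kappa$, the flat sections $\theta\in\Lambda_\CC$ are the pull-backs of the invariant vector fields.
\end{lemma}

\begin{proof}
The bundle $\cE$ is filtered by the nef bundles $\cE_w=F^0\Gr^W_w\overline\VV$, so each of them has degree zero on every curve. The degree is computed by the Hodge metric \cite{Ko85}, whose curvature on $\cE_w$ is the square of the Higgs field. Hence $\cE_w$ is a flat unitary subbundle of $\Gr^W_w\VV$. Its flat sections have constant Hodge norm, so by the norm estimates of \cite{Sc} they have weight exactly $w$ in every limit mixed Hodge structure.

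On the other hand, take a $0$-stratum at which $\kappa$ is an isomorphism. The fibre of $\cE$ there is spanned by the vectors $N_i\Omega$. As $\Omega$ has type $(1,1)$, these have type $(0,0)$. So $\cE_w=0$ for $w\ne0$. The variation $\Gr^W_0\VV$ is polarizable of type $(0,0)$ and has a lattice, so its monodromy is finite.

On the $G$-cover, $\nabla\Omega$ modulo $W_{-1}$ is a closed logarithmic $1$-form with values in $\Lambda_\CC$ and with rational periods. After rescaling $\Lambda$, it is $(2\pi i)^{-1}d\log q$ for a morphism $q$. This is \'etale because $\kappa$ is an isomorphism.
\end{proof}

The vector fields $\theta$ are multivalued on $S$, but each $\sigma\in(\Sym^k\Lambda_\CC)^G$ is a symmetric tensor field on $S$.

\begin{proposition}\label{criterion}
Let $M$ be a normal projective variety birational to the base of a flat period structure. Suppose every $\sigma\in(\Sym^k\Lambda_\CC)^G$, for every $k$, is regular on the smooth locus of $M$. Then the normalization $M'$ of $M$ in the $G$-cover is toric.
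\end{proposition}

\begin{proof}
Let $F'\subset M'$ be a prime divisor over $F\subset M$. Let $g$ generate its inertia group, of order $e$, and choose a uniformizer $w$ with $g^*w=\zeta w$, for $\zeta$ a primitive $e$-th root of unity. Let $\mathcal L\subset\Omega^1(\log F')$ be the $\cO_{M',F'}$-module with basis $d\log q_1,\ldots,d\log q_d$.

For $f\in\cO_{M,F}$ and $\theta\in\Lambda_\CC$, the elementary symmetric functions of the conjugates of $\theta(f)$ have the form $\sigma(df,\ldots,df)$. They are regular along $F$, so $\theta(f)$ is regular along $F'$. Hence $df\in\mathcal L$. As in Lemma \ref{basis}, $\mathcal L$ has a basis
\[
du_1,\ \ldots,\ du_{d-1},\ w^r\,dw/w
\]
with $u_i\in\cO_{M,F}$. Since the differential of a uniformizer of $F$ lies in $\mathcal L$, we have $0\le r\le e$.

Thus $g$ acts on $\mathcal L/w\mathcal L$, and so on the dual of $\Lambda$, with eigenvalues $1,\ldots,1,\zeta^r$. This action is rational and faithful. So either $e=1$, or $e=2$ and $r$ is odd. In both cases $r\le1$. Then $\mathcal L$ contains all regular $1$-forms, which means that every $\theta$ is regular along $F'$.

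The $\theta$ are therefore commuting vector fields on the normal projective variety $M'$, and they span the tangent space at a general point. They generate a connected commutative algebraic subgroup of $\Aut(M')$. It acts faithfully with a dense orbit, so has dimension $d$, and $q$ identifies it with an \'etale cover of a torus. So it is a torus.
\end{proof}

In general we find a flat structure along a suitable divisor, and extend its tensors. If $F$ is versal, then $\cE$ agrees with $T_{\oS}(-\log\partial)$ at the generic point of $\widetilde F$. We write $\pi^{-1}F$ for the union of the components of $\partial$ dominating $F$.

\begin{proposition}\label{extend}
Let $M$ be dlt, and suppose the period structure is not flat. There are a versal divisor $F_0$ over $M$ and a cover such that:
\begin{enumerate}
\item $\lambda$ is numerically trivial on $\pi^{-1}F_0$, which is smooth;
\item every $\Gamma$-invariant section of $\Sym^k\cE$ over $\pi^{-1}F_0$ is the restriction of a symmetric tensor field on $M$ which is regular on the smooth locus and logarithmic along $F_0$.
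\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{fano} and \cite{BCHM}, $M$ is a Mori dream space. So on a high resolution $\mu:M'\to M$, the divisor $\mu^*\lambda_M$ has a Zariski decomposition with semiample positive part $\lambda^+$. As $\lambda$ is nef,
\[
0\le\lambda^+-\lambda\le\mu^*\lambda_M-\lambda .
\]
Thus $\lambda^+-\lambda$ is effective and exceptional, and contains no versal divisor. Since $\lambda$ is nef and not numerically trivial, $\lambda^+\not\equiv0$. Let $\phi$ be the non-constant morphism defined by a free multiple $|m\lambda^+|$.

Blowing up a $0$-stratum at which $\kappa$ is an isomorphism gives a versal divisor which $\phi$ contracts to a point $y$. We may assume that it appears on $M'$, and that $\phi^{-1}\mathfrak m_y$ is invertible. Let $H$ be a general hyperplane through $y$, and put
\[
C=\phi^*H-m(\lambda^+-\lambda)\sim_\QQ m\lambda .
\]
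Then $\mu_*C\ge0$. A versal divisor on $M'$ has positive coefficient in $C$ if $\phi$ maps it to $y$, and coefficient zero otherwise.

Let $\Delta'=\sum(1-a(F))F$ on $M'$, so $-(K_{M'}+\Delta')\sim_\QQ\lambda$. Since $M$ is of Fano type, there is a $\QQ$-divisor $B$ on $M'$ with coefficients less than $1$, with $\mu_*B\ge0$, and with $-(K_{M'}+B)$ ample. We may assume that $\Delta'$, $B$ and $C$ are supported on one snc divisor. Let $c>0$ be the maximum of
\[
\frac{\ord_FC}{1-\ord_FB}
\]
over the versal divisors $F\subset M'$. After increasing the coefficients of $B$ slightly, the maximum is attained by a single divisor $F_0$. For small $\delta>0$, set
\[
B_0=(1-c\delta)\Delta'+c\delta B+\delta C .
\]
This has coefficient $1$ along $F_0$ and coefficients less than $1$ elsewhere. Also $\mu_*B_0\ge0$, and
\[
-(K_{M'}+B_0)\sim_\QQ(1-c\delta-m\delta)\lambda-c\delta(K_{M'}+B)
\]
is ample. As $\phi(F_0)=y$, the nef divisor $\lambda|_{F_0}$ is numerically anti-effective, hence numerically trivial.

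Choose a cover dominating $M'$, such that the crepant pull-back $\widetilde B_0$ of $B_0$ is supported on $\partial$. The sub-pair $(M',B_0)$ is plt. So the components of $\widetilde B_0$ with coefficient $1$ are those of $\pi^{-1}F_0$, they are disjoint, and all other coefficients are less than $1$. This gives (1). It also gives $\lceil-\widetilde B_0\rceil=R-\pi^{-1}F_0$, where $R$ is effective and has no component in $\pi^{-1}F_0$. By (H2) for $\Sym^k\VV$, the restriction
\[
H^0(\oS,\Sym^k\cE(R))\to H^0(\pi^{-1}F_0,\Sym^k\cE(R))
\]
is surjective. Averaging, an invariant section has an invariant lift $\tau$. This is a rational tensor field on $M$, logarithmic along $F_0$.

Let $F\subset M$ be a prime divisor with ramification index $e$. Since $\ord_FB_0\ge0$, the coefficient of $\widetilde F$ in $R$ is at most $e-1$. For $f_1,\ldots,f_k\in\cO_{M,F}$, the $df_i$ are bounded. So the rational function $\tau(df_1,\ldots,df_k)$ has order at least $-(e-1)/e$ along $F$. Its order is an integer, so it is regular.
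\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
The target of a morphism with connected fibres from a projective toric variety onto a normal projective variety is toric. So by Stein factorization we may assume that $M$ is dlt.

If the structure is flat, the tensors $\sigma$ are sections of $\Sym^k\cE$. They are regular in codimension one because $M$ is good, and Proposition \ref{criterion} applies.

Otherwise take $F_0$ as in Proposition \ref{extend}, and let $\mathcal N$ be its normal bundle over an open subset. By (H4), $\HH^{\lim}$ gives a period structure on the complement of the zero section in $\mathcal N$. Its bundle $\cE$ is pulled back from $\pi^{-1}F_0$, so it is flat. Let $\Lambda$ and $G$ be as in Lemma \ref{flat}. Since $N$ acts trivially on $\Gr^W$, the tensors $\sigma\in(\Sym^k\Lambda_\CC)^G$ are invariant under scaling of $\mathcal N$, and they come from $\Gamma$-invariant sections of $\Sym^k\cE$ over $\pi^{-1}F_0$. The Euler vector field of $\mathcal N$ is one of them, being a multiple of $N\Omega$.

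Extend the Euler field to a vector field $\xi$ on $M$. The Zariski closure $A$ of its flow is a connected commutative subgroup of $\Aut^0(M)$, and it is linear because $M$ is of Fano type. As $\xi$ is logarithmic along $F_0$, the group $A$ preserves the valuation ideals of $F_0$. So it acts on a model on which $F_0$ is a divisor. It fixes $F_0$ pointwise, and acts on the normal bundle by a non-trivial character. The maximal torus of $A$ acts faithfully on this normal bundle. It is therefore $\GG_m$, acting with normal weight $1$.

Choose a rational eigenfunction $t$ of this torus with $\ord_{F_0}t=1$. Then $\CC(M)=\CC(M)^{\GG_m}(t)$, and restriction identifies $\CC(M)^{\GG_m}$ with $\CC(F_0)$. This makes $M$ equivariantly birational to $\mathcal N$, by a map inducing the identity on $F_0$ and its normal bundle.

Now extend any $\sigma$ to $M$ by Proposition \ref{extend}, and take the $\GG_m$-invariant component of the extension. It is still regular on the smooth locus of $M$, and logarithmic along $F_0$ with the same restriction. An invariant tensor on $\mathcal N$ is determined by this restriction, so the invariant component is $\sigma$ itself. Hence Proposition \ref{criterion} applies to $M$ and the flat structure on $\mathcal N$.
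\end{proof}

\section{The moduli space of triples}

We return to the setting of the introduction. The variety $Y$ is rationally connected \cite{KX16}, so $H^i(Y,\cO_Y)=0$ for $i>0$. Also $H^1(Y,\cO(\Theta))=0$ by logarithmic Kodaira vanishing. Locally trivial deformations of $(Y,D)$ are unobstructed \cite{Ia}. It follows that the stack of triples is a smooth Deligne--Mumford stack, with tangent space $H^1(Y,T_Y(-\log(D+\Theta)))$ at an snc triple.

\begin{proposition}
The groups $H^n(U,U\cap\Theta)(n-1)$ define a period structure on an open subset of $Q$.
\end{proposition}

\begin{proof}
Before the Tate twist, $\Gr_F^p$ is $H^{n-p}(Y,\Omega^p_Y(\log(D+\Theta))(-\Theta))$. So $F^n$ is spanned by $\Omega$. The residue at a $0$-stratum is a morphism onto $\QQ(-n)$, and its kernel has $F^n=0$. Contraction with $\Omega$ is an isomorphism
\[
T_Y(-\log(D+\Theta))\to\Omega^{n-1}_Y(\log(D+\Theta))(-\Theta).
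\]
By Griffiths' formula, $\kappa$ is the induced map on $H^1$, up to sign.

Monodromy may change the sign of $\Omega$, and we twist by the corresponding local system of order at most two. The automorphisms of a general triple then act trivially on $\Omega$ and on the tangent space. Taking invariants, the structure descends to the coarse space.
\end{proof}

For $\epsilon$ small enough, the closure of $Q$ in the KSBA stack is proper, with projective coarse space. On each of its pairs, $K+D$ is $\QQ$-linearly trivial and $\Theta$ is $\QQ$-Cartier; see \cite{KX20}, \cite{Ko23}. The coarse space of its normalization is $M$.

Fix a prime divisor $F\subset M$. Let $M^\sharp$ be an \'etale chart of the normalized stack, and let $x$ be a general point of a divisor $F^\sharp\subset M^\sharp$ over $F$. Near $x$, the chart is smooth and the two divisors of the universal family are flat. Let $\Def$ be the Kuranishi space of the fibre at $x$, regarded as a complex space with two subspaces. It is universal, since the automorphism group is finite. We obtain a finite map of germs $\iota:M^\sharp\to\Def$.

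\begin{proposition}\label{blowdown}
For every function $\varphi$ on $\Def$, the form $d(\varphi\circ\iota)$ is bounded along $F^\sharp$.
\end{proposition}

\begin{proof}
Let $R$ be a discrete valuation ring over the local ring of $F^\sharp$, in a finite extension of its function field, and let $(\cX,\cD,\Theta)$ be the family over $R$. We may choose $R$ so that there is a semistable log resolution $p:\cY\to\cX$ which is an isomorphism on generic fibres. Let $\cD'$ and $\Theta'$ be the strict transforms, and put $L=\cD'+\Theta'+\cY_0$.

The form $\Omega$ generates $F^n$ of the canonical extension, which is $H^0(\omega_{\cY/R}(\cD'))=H^0(\omega_{\cX/R}(\cD))$. Its divisor on $\cX$ is vertical and $\QQ$-linearly trivial, so it is a multiple of the reduced special fibre, and hence zero. Thus the divisor $Z$ of $\Omega$, as a section of $\omega_{\cY/R}(\cD')$, is effective and $p$-exceptional. By \cite{SZ}, \cite{FF},
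\begin{equation}\label{lattice}
\cE\otimes R=H^1\big(\Omega^{n-1}_{\cY/R}(\log L)(-\Theta')\big)=H^1\big(T_{\cY/R}(-\log L)(Z)\big).
\end{equation}

Represent $s\in\cE\otimes R$ by a \v Cech cocycle of logarithmic derivations $\xi_{ij}:\cO_\cY\to\cO_\cY(Z)$. With $\eta^2=0$, use $1+\eta\xi_{ij}$ to glue copies of the sheaf of rings $\cO_\cY\oplus\eta\,\cO_\cY(Z)$. The gluing preserves the two ideals
\[
\cO(-\cD')\oplus\eta\,\cO(Z-\cD'),\qquad
\cO(\lfloor-p^*\Theta\rfloor)\oplus\eta\,\cO(Z+\lceil-p^*\Theta\rceil).
\]
Since $Z$ is effective and exceptional, the two summands in each of these three sheaves have the same direct image. These direct images are $\cO_\cX$ and the ideals of $\cD$ and $\Theta$.

Now $Z\sim K_\cY+\cD'$, and $p$ is birational on every stratum of $\cD'$. So by the Kawamata--Viehweg theorem for nef and log big divisors \cite{Fu}, $R^1p_*$ vanishes on
\[
\cO(Z),\qquad\cO(Z-\cD'),\qquad\cO(Z+\lceil-p^*\Theta\rceil).
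\]
Pushing forward the glued sheaves, we obtain a flat deformation of $(\cX,\cD,\Theta)$ over $R[\eta]$. On the generic fibre, it is the deformation in the direction $\kappa^{-1}(s)$.

Spread this out near a point over $x$ and use the universal property of $\Def$. We find that $\kappa^{-1}(s)$, applied to $\varphi\circ\iota$, is regular. As $s$ was arbitrary, $d(\varphi\circ\iota)$ is a section of $\cE^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1) and (2)]
Functions on $\Def$ which are invariant under the automorphism group descend to functions on $M$ near the image of $x$. Since $\iota$ is finite, we may choose $d-1$ of them, $u_1,\ldots,u_{d-1}$, which restrict to coordinates on $F$ at a general point. Let $t$ be an equation for $F$, and put $a=a(F)$. By Proposition \ref{blowdown} and Lemma \ref{basis}, $\cE$ has basis
\[
\kappa(\partial_{u_1}),\ \ldots,\ \kappa(\partial_{u_{d-1}}),\ t^{1-a}\kappa(\partial_t).
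\]

The flat coordinates of a section of the canonical extension grow at most like a power of $\log|t|$. If the section does not vanish at $t=0$, they do not all tend to zero. So if $a>1$, the derivatives of all periods along $\partial_t$ tend to zero. If $a\le1$, this fails along every transverse arc. Thus $F$ is stationary if and only if $a>1$.

If there is no stationary divisor, then $M$ is a good model by Lemma \ref{basis}. Theorem \ref{abstract} now gives (1).

If $a>0$, the $t$-derivatives of the periods are integrable at $t=0$, so the periods are bounded. Hence an unbounded period forces $a=0$. Finally, suppose the branches of the stack are smooth at the image of $x$. Then the family over $M^\sharp$ is non-trivial to first order in every direction at $x$, so $\iota$ is an immersion. By Proposition \ref{blowdown}, every function on $M^\sharp$ has bounded differential, and $a\le1$. This proves (2).
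\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (3)]
Let $F$ be a divisor with $a(F)>0$, and take $R$ as above, with fraction field $K$ and uniformizer $w$. Since $(Y,D)$ is rigid, after enlarging $K$ the generic triple is $(Y,D)_K$ together with the divisor of a section $\theta\in H^0(Y,\mathcal A)\otimes K$, for a fixed ample line bundle $\mathcal A$. Scale $\theta$ to be regular and non-zero modulo $w$. For each $0$-stratum $z$ of $D$, put $k_z=\ord_w\theta(z)$. We will show that $\theta$ can be chosen with all $k_z=0$.

The group $T=\Aut^0(Y,D)$ is linear. It contains no $\GG_a$, since $U$ has a logarithmic volume form. So it is a torus. Linearize its action on $\mathcal A$, and let $\chi_z$ be the weight at $z$.

For a non-trivial one-parameter subgroup, the two limits of a general orbit lie in fixed components with different weights. These limits sweep out centres of lc places, that is, strata. Every stratum contains a $0$-stratum \cite[Theorem 4.40]{Ko13}. It follows that the linear map
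\[
\CC\oplus\operatorname{Lie}T\ni(c,\zeta)\longmapsto(c+\chi_z(\zeta))_z,
\]
which is defined over $\QQ$, is injective.

Take $\cY$ to be a semistable log resolution of $(Y_R,D_R+\operatorname{div}\theta)$. Formula \eqref{lattice} still holds, and $Z$ is exceptional over $Y_R$. The modules $H^1(T_{\cY/R}(-\log(\cD'+\cY_0))(Z))$ and $H^1(\cO_\cY(Z))$ are Hodge bundles, hence free, and they vanish generically. By the normal sequence of $\Theta'$, every element of $\cE\otimes R$ is therefore a deformation $\theta+\eta g\theta$ with $g\in H^0(\cY,\cO(\Theta'+Z))$.

Here $g\theta$ is regular on $Y_R$. Also $g(z)\in R$. Indeed, the section of $\cY$ given by $z$ misses $\Theta'$ by the snc condition, and it misses $Z$ because $\Omega$ has residue $\pm1$ along it.

Since $a(F)>0$, the derivation $w\partial_w$ lies in $w\cE$. So
\begin{equation}\label{ode}
w\partial_w\theta=c\theta+\zeta\theta+wg\theta
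\end{equation}
for some such $g$, with $c\in K$ and $\zeta\in\operatorname{Lie}T\otimes K$. Evaluating at $z$ gives $c+\chi_z(\zeta)\equiv k_z$ modulo $w$. Hence $c$ and $\zeta$ are regular, with rational reductions.

After a ramified extension, we may therefore translate $\theta$ by an element of $T(K)$, and rescale it as before, so that all $k_z$ have the same value $k$. In the equation \eqref{ode} for this new $\theta$, we have $\zeta\equiv0$ and $c\equiv k$. Reducing \eqref{ode} modulo $w$ gives $k\theta\equiv0$, so $k=0$.

Thus the limit $\Theta_0$ contains no stratum of $D$, and $(Y,D+\epsilon\Theta_0)$ is the stable limit. Functions on $M$ pull back to regular functions on $|\mathcal A|$ near $\Theta_0$. Their differentials are bounded, because the sections $g\theta$ are regular. So $a(F)\le1$.
\end{proof}

\begin{remark}\label{severi}
We end with an example showing what a stationary divisor looks like. Let $C\subset\PP^2$ be an irreducible nodal curve of degree $k$ and genus $g$, meeting the coordinate triangle transversally. Let $C^\circ$ be the preimage of the torus $T\subset\PP^2$ in its normalization. The groups $H^2(T,C^\circ)(1)$ define a period structure on the Severi variety of such curves, modulo $T$. Indeed, both the tangent space and $F^0\VV$ consist of the logarithmic $1$-forms on $C^\circ$ modulo those coming from $T$.

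For $k\gg g$ this space dominates $\mathcal M_g$, so it is not unirational when $g\ge24$. By Theorem \ref{abstract} it has no good model. The divisor of cuspidal curves is stationary: in the local family
\[
y^2=(x-t)^2(x+2t)
\]
the periods are functions of the coefficients $t^2$ and $t^3$, while $t$ is the coordinate on the normalization.

The same periods arise from log Calabi--Yau threefolds. Blow up $C\times\{0\}\subset\PP^2\times\PP^1$, one branch at a time near each node. The result is smooth, with an snc anticanonical divisor having a $0$-stratum, but it is not projective. Its projective model is nodal, and the Severi variety is only a stratum in the moduli of that model. So a proof that stationary divisors never occur will have to use the fact that $Q$ is a whole component of the moduli of projective triples. By Theorem \ref{main}, this is all that remains of the conjecture when $D+\Theta$ is snc.
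\end{remark}

\end{document}
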